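\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
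\newcommand{\xx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CM}{C_n(\MM_d)}
\newcommand{\spann}[1]{\langle #1\rangle}

\begin{document}

\title[Components of varieties of small commuting matrices]{Components of varieties of small commuting matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelisiejew and \v{S}ivic classified the components of the scheme of $n$-tuples of commuting $d\times d$ matrices for $d\le 7$ and all $n$, and showed that each has a smooth point. We give a short proof of this theorem, in which every computation is done by hand. We also prove by hand that the square-zero quadruples of $8\times 8$ matrices give a generically nonreduced component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The scheme $\CM$ of $n$-tuples of commuting $d\times d$ matrices is irreducible for $n\le 2$ \cite{MT,Ger}. It is reducible when $n,d\ge 4$, and also when $n=3$ and $d\ge 32$ \cite{Gur}. For $d\le 7$ its components were found by Jelisiejew and \v{S}ivic. This article gives a simpler proof of their theorem.

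\begin{maintheorem}[\cite{JS}]\label{thm:A}
Over an algebraically closed field $\kk$ of characteristic zero, Table~\ref{tab:count} gives the number of irreducible components of $\CM$. For $d\le 7$ every component contains a smooth point of $\CM$.
\end{maintheorem}

\begin{table}[h!]
\centering
\begin{tabular}{ccccccc}
 & $d\le 3$ & $d=4$ & $d=5$ & $d=6$ & $d=7$ & $d\to\infty$\\ \midrule
$n\le 2$ & 1&1&1&1&1&1\\
$n=3$ & 1&1&1&1&1&$\to\infty$\\
$n=4$ & 1&2&2&2&2&$\to\infty$\\
$n=5$ & 1&2&4&4&8&$\to\infty$\\
$n=6$ & 1&2&4&7&11&$\to\infty$\\
$n\ge 7$ & 1&2&4&7&13&$\to\infty$
\end{tabular}
\medskip
\caption{The count of components}\label{tab:count}
\end{table}

A component is \emph{elementary} if every matrix in each of its tuples has a single eigenvalue. All components are built from elementary ones by direct sums. For $2\le d\le 7$ the elementary ones come from two kinds of commutative algebras.
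\begin{itemize}
\item For $a+b=d$, the algebra $\cA_{a,b}\subset\MM_d$ is spanned by the identity and the matrices supported in the upper right $a\times b$ corner.
\item Let $R=\kk[y_1,y_2]/(y_1,y_2)^3$ act on $R\oplus\kk w$, with $y_1w=y_2w=0$. For a quadric $g\in R_2$, let $z_g$ be the operator that kills $R$ and sends $w$ to $g$. Then $\cB=R\oplus\{z_g\mid g\in R_2\}$ is a nine-dimensional subalgebra of $\MM_7$.
\end{itemize}
Put $\cZ_{a,b}^n=\overline{\GL_d\cdot(\cA_{a,b})^n}$ and $\cW^n=\overline{\GL_7\cdot\cB^n}$. These sets are irreducible, and transposition exchanges $\cZ^n_{a,b}$ with $\cZ^n_{b,a}$. We will show that Table~\ref{tab:list} lists all elementary components with $2\le d\le 7$.

\begin{table}[h!]
\centering
\begin{tabular}{clcl}
$d$ & locus & a component exactly when & generators of a general module\\ \midrule
4 & $\cZ^n_{2,2}$ & $n\ge 4$ & 2\\
5 & $\cZ^n_{3,2},\ \cZ^n_{2,3}$ & $n\ge 5$ & 2, 3\\
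6 & $\cZ^n_{4,2},\ \cZ^n_{3,3},\ \cZ^n_{2,4}$ & $n\ge 6$ & 2, 3, 4\\
7 & $\cZ^n_{5,2},\ \cZ^n_{2,5}$ & $n\ge 7$ & 2, 5\\
7 & $\cZ^n_{4,3},\ \cZ^n_{3,4}$ & $n\ge 5$ & 3, 4\\
7 & $\cW^n,\ (\cW^n)^T$ & $n\ge 5$ & 2, 3
\end{tabular}
\medskip
\caption{The elementary components}\label{tab:list}
\end{table}

The last column determines the components of the scheme $\Quot^d_r(\mathbb A^n)$ of degree $d$ quotients of $\mathcal O_{\mathbb A^n}^{\oplus r}$. For $d\le 7$ it has the principal component, and one more for each component in Table~\ref{tab:list} of size at most $d$ with at most $r$ generators; see \S\ref{ssec:concat}.

The proof in \cite{JS} sorts tuples by Jordan type and then by the dimensions of certain kernels. It uses apolarity for modules, duality of free resolutions, linear syzygies, obstruction theory, the irreducibility of $C_3(\MM_d)$ for small $d$, and machine calculations of tangent spaces. We need none of these. The proof becomes short for three reasons.
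\begin{enumerate}
\item We sort modules $M$ by the quotient of the radical by the socle. The Hilbert scheme of at most seven points is irreducible \cite{Maz,CEVV}. This is our one substantial external input for $d\le 7$, and \cite{JS} relies on it too. Applied at the outset to both $M$ and its dual, it shows that this quotient has dimension at most three. Two rank one deformations then leave only the algebras $\cA_{a,b}$, $\cB$ and $\cB^T$.
\item A square-zero locus that is not a component is deformed explicitly, using a decomposition of its corner into matrices of rank one.
\item We choose points at which the tangent equations can be solved by hand. One choice handles $\cZ^n_{a,b}$ for all $a,b\ge 2$ and $n\ge a+b$, with no bound on $d$.
\end{enumerate}

The nonreduced component of \cite{JS} was obtained from primary obstructions and a \emph{Macaulay2} computation. We recover it from an $\SL_2$-invariant point and the Borel fixed point theorem.

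\begin{maintheorem}[\cite{JS}]\label{thm:B}
In characteristic zero, $\cZ^4_{4,4}$ is a generically nonreduced component of $C_4(\MM_8)$. The schemes $C_4(\MM_d)$ and $\Quot^d_r(\mathbb A^4)$ have generically nonreduced components whenever $d\ge 8$ and $r\ge 4$. For $d\le 7$, both $\CM$ and $\Quot^d_r(\mathbb A^n)$ are generically reduced for all $n$ and $r$.
\end{maintheorem}

In \cite{JS} nonreducedness is also asserted for every $n\ge 5$. We do not prove that extension, and Remark~\ref{rem:gap} shows that the argument given for it fails for large $n$.

Several ideas below come from \cite{JS}: polynomial changes of generators, perturbing a Jordan block by an idempotent, deforming the middle block, and degenerating a tuple to its corner. Perturbation arguments of this type go back to work on commuting triples \cite{HO,Han}. Direct sums of components are treated in \cite{CBS} and \cite{JS}, and the loci $\cZ^n_{a,b}$ with $|a-b|\le 1$ are studied in \cite{LNS}. The exact sequence in the proof of Proposition~\ref{prop:squarezero} is the one defining the Gale transform \cite{EP}. The map $\delta$ in \S\ref{ssec:nonreduced} is familiar from Bryant's work on exotic holonomy \cite{Bry}. No result of \cite{JS} is assumed.

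Section~\ref{sec:prelim} contains the general reductions and Section~\ref{sec:structural} treats square-zero tuples of any size. Both theorems are proved in Section~\ref{sec:small}.

\section{Notation}

The field $\kk$ is algebraically closed of characteristic zero.
\begin{center}
\begin{tabular}{@{}ll@{}}
Symbol & Meaning\\ \midrule
$\xx=(x_1,\dots,x_n)$ & commuting operators on a $d$-dimensional space $V$\\
$\kk[\xx]$ & the unital algebra that they generate\\
$S$, $\mm$ & the polynomial ring in $n$ variables and the ideal of the origin\\
$M$ & the space $V$, made into an $S$-module by $\xx$\\
$\Sigma$ & the common kernel of the $x_i$, which is the socle if $\xx$ is nilpotent\\
$e_1,\dots,e_n$ & anticommuting variables
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Commuting matrices and tangent spaces}
We identify a tuple of matrices $(A_1,\dots,A_n)$ with the matrix $A=\sum A_ie_i$ of linear forms in the exterior algebra on $e_1,\dots,e_n$. Then $AC=0$ means that $A_iC_j=A_jC_i$ for all $i,j$. So $\CM$ is defined by $\xx\xx=0$, and
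\[
T_\xx\CM=\{\mathbf z\mid \xx\mathbf z+\mathbf z\xx=0\}.
\]
We will use Cartan's lemma: if $c$ is a column of independent linear forms and $a$ is a row of linear forms with $ac=0$, then $a=c^TG$ for a constant symmetric matrix $G$.

The tangent space is also the space of derivations $S\to\End_\kk M$. The inner derivations form a subspace of dimension $d^2-\dim\End_SM$, with quotient $\Ext^1_S(M,M)$. If $M=S^{r}/K$, the exact sequence $0\to\End_SM\to M^r\to\Hom_S(K,M)\to\Ext^1_S(M,M)\to0$ therefore gives
\begin{equation}\label{eq:tangent}
\dim T_\xx\CM=\dim\Hom_S(K,M)+d^2-rd.
\end{equation}

\subsection{Cleavable tuples}
A tuple is \emph{cleavable} if it lies on a non-elementary component. Equivalently, it is a limit of commuting tuples in which some matrix has two distinct eigenvalues. This condition is closed, and it is invariant under conjugation and transposition.

\begin{lemma}\label{lem:cleave}
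\leavevmode
\begin{enumerate}
\item If $\xx$ is cleavable, then so is every tuple, of any length $m\ge1$, of elements of $\kk[\xx]$.
\item If an idempotent $\varepsilon\ne0,I$ commutes with $x_2,\dots,x_n$, then $\xx$ is cleavable.
\item If $2\le d\le 7$ and $\xx$ is nilpotent and not cleavable, then
\[
\Sigma\subset\mm M,\qquad \dim\Sigma\ge2,\qquad \dim M/\mm M\ge2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be a non-elementary component through $\xx$. Polynomial maps $\mathbb A^n\to\mathbb A^m$ of degree at most some large bound form an affine space $\mathbb A^N$. The image of $\mathbb A^N\times Z\to C_m(\MM_d)$ is irreducible. It contains the given tuple, and also a tuple in which some matrix has two eigenvalues.

(2) The tuple $(x_1+\lambda\varepsilon,x_2,\dots,x_n)$ commutes, and its first matrix has at least two eigenvalues for general $\lambda$.

(3) A vector in $\Sigma\setminus\mm M$ would span a direct summand of $M$, contrary to (2). The scheme $\Hilb_d(\mathbb A^n)$ is irreducible for $d\le7$ and all $n$ \cite[Theorem~1.1]{CEVV}. So a cyclic module of degree $d$ is a limit of coordinate rings of $d$ distinct points, and its tuple is cleavable. Hence $\dim M/\mm M\ge 2$. The same inequality for the transposed tuple reads $\dim\Sigma\ge2$.
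\end{proof}

By (1), cleavability depends only on $\kk[\xx]$. We will change the generators of this algebra freely.

\subsection{Concatenation and Quot schemes}\label{ssec:concat}

\begin{lemma}\label{lem:concat}
Taking closures of conjugates of direct sums gives a bijection from multisets of elementary components $Z_j\subset C_n(\MM_{d_j})$ with $\sum d_j=d$ to components of $\CM$. The resulting component has a smooth point if and only if every $Z_j$ has one.
\end{lemma}

\begin{proof}
Let $U_n\subset\prod_jC_n(\MM_{d_j})$ be the open set where the first matrices of different factors have no common eigenvalue. Adding scalars shows that it meets every component of the product. Conjugating direct sums gives a map $\Phi_n\colon\GL_d\times U_n\to\CM$.

For $x_1\in U_1$, the operator $[x_1,-]$ is invertible on the off-diagonal blocks. Hence $\Phi_1$ is smooth. For the same reason, over any $\kk$-algebra a matrix commuting with a point of $U_1$ is block diagonal. So $\Phi_n$ is the base change of $\Phi_1$ along $\xx\mapsto x_1$, and it is smooth too. It therefore maps components onto dense subsets of components, and a point is smooth if and only if its image is.

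Conversely, let $Z$ be a component, and take a module in $Z$ with the largest number $k$ of support points. As $\GL_n$ preserves $Z$, we may assume that $x_1$ has $k$ eigenvalues. Then $Z$ meets the open image of some $\Phi_n$ with $k$ factors, so it comes from components $Z_1,\dots,Z_k$. These are elementary because $k$ is maximal. They are unique, because each local summand of a general module in $Z$ lies on only one component, namely the corresponding $Z_j$.
\end{proof}

The open subscheme of $\CM\times V^r$ where the $r$ vectors generate $M$ is the frame bundle of the tautological vector bundle on $\Quot^d_r(\mathbb A^n)$. This is the ADHM description; see for example \cite{HG}. Hence the components of the Quot scheme correspond to those components of $\CM$ whose general module can be generated by $r$ elements. The correspondence respects generic reducedness, which is equivalent to having a smooth point.

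\section{Structural results on square-zero tuples}\label{sec:structural}

For an $a\times b$ matrix $A$ of linear forms put $\xx_A=\left[\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right]$. If $a\le b$, a general conjugate of a general $\xx_A$ determines its $a$-dimensional joint image. Thus
\begin{equation}\label{eq:dimZ}
\dim\cZ^n_{a,b}=nab+ab+n.
\end{equation}

\subsection{Corners}

\begin{lemma}\label{lem:corner}
Let $X$ be a cleavable tuple on $V$, and let $0\to Q\xrightarrow{\iota}V\xrightarrow{\pi}P\to0$ be an exact sequence of vector spaces. Then $\xx_A$ is cleavable for $A=\pi X\iota$.
\end{lemma}

\begin{proof}
Split $V=P\oplus Q$ and write $X=\left[\begin{smallmatrix}B&A\\D&C\end{smallmatrix}\right]$. For $\lambda\ne0$ the tuple $\lambda X$ is conjugate to $\left[\begin{smallmatrix}\lambda B&A\\\lambda^2D&\lambda C\end{smallmatrix}\right]$. Now let $\lambda\to0$.
\end{proof}

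\subsection{Rigid matrices}
A tuple $\left[\begin{smallmatrix}B&*\\D&C\end{smallmatrix}\right]$ is tangent to $\CM$ at $\xx_A$ if and only if
\begin{equation}\label{eq:sqtangent}
AD=0,\qquad DA=0,\qquad BA+AC=0.
\end{equation}
The last equation has the \emph{trivial solutions} $(B,C)=(A\theta+\ell I,\,-\theta A+\ell I)$, where $\theta$ is a constant $b\times a$ matrix and $\ell$ is a linear form.

\begin{definition}
The matrix $A$ is \emph{rigid} if
\begin{enumerate}
\item[(R1)] the only column $k$ of linear forms with $Ak=0$ is zero, and
\item[(R2)] in every solution of $BA+AC=0$, the matrix $B$ has the form $A\theta+\ell I$.
\end{enumerate}
\end{definition}

For rigid $A$, equations~\eqref{eq:sqtangent} force $D=0$ and force $(B,C)$ to be trivial. The tangent space then has dimension at most $nab+ab+n$. By~\eqref{eq:dimZ}, \emph{if $a\le b$ and $A$ is rigid, then $\cZ^n_{a,b}$ is a component and $\xx_A$ is a smooth point.}

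\begin{proposition}\label{prop:rigid}
A rigid $a\times b$ matrix exists whenever $2\le a\le b$ and $n\ge a+b$. A $2\times2$ matrix with linearly independent entries is rigid.
\end{proposition}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_a$ be the standard basis of $\kk^a$, and let $p_1,\dots,p_b\in\kk^a$ be general. Let $q_1,\dots,q_b$ be rows of length $b-1$ whose only linear relation is $\sum q_j=0$. Put
\[
A=[\,u\mid A'\,],\qquad u=\sum_{i=1}^a\epsilon_i\,e_i,\qquad A'=\sum_{j=1}^b p_jq_j\,e_{a+j}.
\]
For $a=b=2$ the entries of $A$ are independent, so the second claim follows once $A$ is shown to be rigid.

(R1) The matrices $A_1,\dots,A_{a+b}$ have rank one and distinct images, and the other $A_i$ vanish. So $A_ik_j=A_jk_i$ gives $A_ik_j=0$ for all $i\ne j$. The $A_i$ with $i\neq j$ have no common kernel, so $k_j=0$.

(R2) Write $C=\left[\begin{smallmatrix}c&r\\k&C'\end{smallmatrix}\right]$, so that the equation becomes
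\[
Bu+uc+A'k=0,\qquad BA'+ur+A'C'=0.
\]
For $i\le a$, let $\beta_i,\gamma_i,k_i$ be the coefficients of $e_i$ in $B,C',k$. Let $r_j$ be the coefficient of $e_{a+j}$ in $r$. The coefficient of $e_ie_{a+j}$ in the second equation gives
\[
\beta_ip_jq_j+\epsilon_ir_j=p_jq_j\gamma_i .
\]
Restrict this to $\ker q_j$. As $\epsilon_i$ and $p_j$ are independent, both $r_j$ and $q_j\gamma_i$ are multiples of $q_j$; say $r_j=\rho_jq_j$. Since $\sum q_j=0$ is the only relation, $\gamma_i$ is a scalar. Now $(\beta_i-\gamma_iI)p_j=-\rho_j\epsilon_i$, and the $p_j$ span $\kk^a$. Hence $\beta_i=\gamma_iI-\epsilon_i\xi$ for a row $\xi$ that does not depend on $i$. So $\sum_{i\le a}\beta_ie_i=\ell I-u\xi$, where $\ell=\sum\gamma_ie_i$.

After subtracting a trivial solution, we may thus assume that $B$ does not involve $e_1,\dots,e_a$. Let $\bar c$ be $c$ with these variables set to zero. The terms of the first equation that have degree one in them give $B\epsilon_i=\bar c\,\epsilon_i-A'k_i$ for every $i\le a$. So $B$ has the required form.
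\end{proof}

\section{Results for matrices of size at most eight}\label{sec:small}

\subsection{The remaining elementary components}
Proposition~\ref{prop:rigid} provides the components in the first four rows of Table~\ref{tab:list}. Here we treat the last two rows.

\begin{proposition}\label{prop:34}
For $n\ge5$ the following matrix is rigid:
\[
A=\begin{bmatrix}e_1&e_2&0&0\\ e_3&e_4&f&e_2\\ 0&0&e_3&e_5\end{bmatrix},\qquad f=e_1+e_4-e_5 .
\]
\end{proposition}

\begin{proof}
The matrix has a symmetry: reverse the order of the rows and of the columns, and exchange $e_1\leftrightarrow e_5$, $e_2\leftrightarrow e_3$, $e_4\leftrightarrow f$.

Let $\partial$ be contraction with the vector dual to $e_5$. Suppose that linear forms $k,k'$ satisfy $e_3k+e_5k'=0$. By Cartan's lemma $k=\alpha e_3+\beta e_5$ and $k'=\beta e_3+\gamma e_5$, so
\begin{equation}\label{eq:partial}
\partial(fk+e_2k')=-\alpha e_3-\beta(e_1+e_4)-\gamma e_2 .
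\end{equation}
This form lies in $L=\spann{e_2,e_3,e_1+e_4}$, and it vanishes only if $k=k'=0$.

(R1) Let $A(k_1,\dots,k_4)^T=0$. The first row gives $k_1,k_2\in\spann{e_1,e_2}$, and then the second gives $\partial(fk_3+e_2k_4)=0$. By the third row and~\eqref{eq:partial}, $k_3=k_4=0$. By symmetry $k_1=k_2=0$.

(R2) Let $B=(b_{ij})$ and $C=(c_{ij})$ satisfy $BA+AC=0$. Modulo $e_1,e_2$, the first row of this equation gives $b_{12}e_3\equiv b_{12}e_4\equiv0$, so $b_{12}\equiv0$. It then gives $b_{13}e_3\equiv b_{13}e_5\equiv0$. Hence $b_{12},b_{13}\in\spann{e_1,e_2}$, and by symmetry $b_{31},b_{32}\in\spann{e_3,e_5}$. Subtracting a trivial solution, we make these four entries zero.

The third row now gives $e_3c_{3j}+e_5c_{4j}=0$ for $j=1,2$. Put $\sigma_j=fc_{3j}+e_2c_{4j}$. The upper left $2\times2$ blocks $A',B',C'$ satisfy
\[
B'A'+A'C'+\begin{bmatrix}0&0\\\sigma_1&\sigma_2\end{bmatrix}=0,
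\qquad\text{so}\qquad
(\partial B')A'-A'(\partial C')+\begin{bmatrix}0&0\\\partial\sigma_1&\partial\sigma_2\end{bmatrix}=0.
\]
In the last equation, the first row shows that $\partial C'$ is a scalar matrix. The second row then shows that $(\partial\sigma_1,\partial\sigma_2)=\mu(e_1,e_2)+\nu(e_3,e_4)$ for some $\mu,\nu\in\kk$. Both entries lie in $L$, so $\mu=\nu=0$. By~\eqref{eq:partial}, $\sigma_1=\sigma_2=0$.

As $A'$ is rigid, $B'=A'\theta+\ell I$. Since $b_{12}=0$, the second column of $\theta$ vanishes and $\ell=b_{22}$. So the first column of $B-b_{22}I$ is a constant combination of columns of $A$. The same holds for the third column by symmetry, and the second column is zero.
\end{proof}

\begin{proposition}\label{prop:W}
For $n\ge5$ the locus $\cW^n$ is a component with a smooth point. For $n\le4$ all of its points are cleavable.
\end{proposition}

\begin{proof}
Let $n\ge5$. We show that $\dim\cW^n\ge 9n+26$, and find a point where the tangent space has at most this dimension.

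\emph{Dimension.} A general tuple in $\cB^n$ generates $\cB$. So $\dim\cW^n=9n+49-\dim N$, where $N\subset\GL_7$ is the normalizer of $\cB$. Let $\nn$ and $\mathfrak r$ be the radicals of $R$ and $\cB$. The group $N$ preserves the flag
\[
R_2=\mathfrak r^2V\ \subset\ \nn=\mathfrak rV\ \subset\ \nn\oplus\kk w=\ker\mathfrak r^2\ \subset\ V,
\]
whose stabilizer has dimension $32$. Suppose $\tau\in N$ acts trivially on $\nn/R_2$ and on $V/\ker\mathfrak r^2$. Then $\tau y_i\tau^{-1}-y_i$ annihilates $\mathfrak r$, so $\tau$ commutes with each $y_iy_j$ and acts trivially on $R_2$. Thus the $3\times3$ diagonal block of an element of $N$ is determined by the other diagonal blocks, and $\dim N\le 23$.

\emph{Tangent space.} Let $g$ run through $y_1^2,y_1y_2,y_2^2$, abbreviated in subscripts to $11,12,22$. Take the tuple formed by $y_1,y_2$, the three $z_g$ and $n-5$ zeros, and name the variables of $S$ accordingly. Then $M=(Sv\oplus Sw)/K$ with $v\mapsto 1\in R$. The submodule $K$ is generated by
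\[
y_iw,\qquad z_gv,\qquad z_gw-gv,
\]
together with $tv,tw$ for each of the $n-5$ other variables $t$. Let $\varphi\in\Hom_S(K,M)$ take the values $\alpha_i,\beta_g,\gamma_g$ on the displayed generators. They satisfy
\begin{gather*}
y_1\alpha_2=y_2\alpha_1,\\
y_2\gamma_{11}-y_1\gamma_{12}=z_{11}\alpha_2-z_{12}\alpha_1,\qquad
y_2\gamma_{12}-y_1\gamma_{22}=z_{12}\alpha_2-z_{22}\alpha_1,\\
z_g\beta_{g'}=z_{g'}\beta_g,\qquad g\beta_{g'}-g'\beta_g=z_g\gamma_{g'}-z_{g'}\gamma_g .
\end{gather*}
The first line imposes $\dim\nn=5$ conditions on the $\alpha_i$. Given the $\alpha_i$, the second imposes $9$ conditions on the $\gamma_g$, because its left sides define a map that is injective on $(R_0\oplus R_1)^3$. Given the $\gamma_g$, the third determines the coefficients of $w$ and of $1$ in each $\beta_g$. This leaves at most $56-5-9-6=36$ parameters.

For each other variable $t$, the map $m\mapsto\varphi(tm)$ kills $K$, so it is an endomorphism of $M$. An endomorphism sends $1$ into $R$ and $w$ into $R_2\oplus\kk w$, and the relation $z_gw=g$ fixes the coefficient of $w$. So $t$ contributes at most $9$ parameters. By~\eqref{eq:tangent} the tangent space has dimension at most $36+9(n-5)+35=9n+26$.

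\emph{The case $n\le 4$.} By Lemma~\ref{lem:cleave} it suffices to treat a general quadruple in $\cB$. It generates the same algebra as $(y_1+z_{g_1},y_2+z_{g_2},z_{g_3},z_{g_4})$ with general quadrics $g_i$. A general pencil of binary quadrics is spanned by two squares, so we may take $g_3=y_1^2$ and $g_4=y_2^2$. Replacing $w$ by $w-\ell$ with $\ell\in R_1$ changes $g_i$ to $g_i-y_i\ell$ for $i=1,2$. For a suitable $\ell$ both lie in $\spann{g_3,g_4}$, so we may take $g_1=g_2=0$.

Put $f_i=y_i(y_i-\lambda)$ and $R_\lambda=\kk[y_1,y_2]/(y_1,y_2)(f_1,f_2)$. For every $\lambda$ this algebra has the basis $1,y_1,y_2,y_1y_2,f_1,f_2$, and the operators $y_1,y_2,z_{f_1},z_{f_2}$ on $R_\lambda\oplus\kk w$ commute. For $\lambda=0$ they form our quadruple. For $\lambda\neq0$ the operator $y_1$ has the eigenvalues $0$ and $\lambda$.
\end{proof}

\subsection{Tuples with nonzero cube}

\begin{proposition}\label{prop:cubenonzero}
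A nilpotent tuple with $d\le7$ and $\mm^3M\ne0$ is cleavable.
\end{proposition}

\begin{proof}
We start with a criterion. Let $V=U\oplus W$ be an $x_1$-invariant decomposition, where $U$ is a nilpotent Jordan block with basis $v,x_1v,\dots,x_1^kv$ and $k\ge1$. Let $c_i\colon U\to W$ and $b_i\colon W\to U$ be the off-diagonal blocks of $x_i$; they commute with $x_1$.
\begin{equation}\label{eq:jordan}
\text{If $p+q\le k$ and $x_1^pc_i=0$, $x_1^qb_i=0$ for all $i$, then $\xx$ is cleavable.}
\end{equation}
Indeed, subtracting polynomials in $x_1$, we may assume that $x_iU\subset W$ for $i\ge2$. Then $x_i$ kills $x_1^pv$ and has image in $W+x_1^{p+1}U$. So it commutes with the projection onto $\kk x_1^pv$ along $W$ and the other basis vectors of $U$. Lemma~\ref{lem:cleave}(2) applies.

Now suppose that our tuple is not cleavable, so that Lemma~\ref{lem:cleave}(3) holds. Cubes of linear forms span all cubics, so we may assume $x_1^3\ne0$. Let $U$ be the largest Jordan block of $x_1$. Then $k\ge3$ and $m:=\dim W\le6-k$. As above, arrange that $x_iU\subset W$ for $i\ge2$. The polynomials subtracted have no constant term, because each nilpotent $x_i$ kills the line $x_1^kV$. Thus $\mm M$ and $\Sigma$ are unchanged.

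Since $v$ does not generate $M$, the $x_1$-invariant subspace $\sum c_iU$ of $W$ is proper. Hence $x_1^{m-1}c_i=0$ for all $i$. By transposition $x_1^{m-1}b_i=0$ as well. So~\eqref{eq:jordan} applies unless
\[
k=m=3,\qquad x_1c_i\ne0\text{ for some }i,\qquad x_1b_j\ne0\text{ for some }j.
\]
Assume this, with $i=2$, and put $w'=x_2v$ and $w''=x_1w'\ne0$. The five independent vectors $x_1v,x_1^2v,x_1^3v,w',w''$ lie in $\mm v$. As $\dim\mm M\le5$, they span $\mm M=\mm v$. Next, $\Sigma\subset\mm M\cap\ker x_1=\spann{x_1^3v,w''}$, and equality holds because $\dim\Sigma\ge2$. The subspace $x_1W$ lies in $W\cap\mm M=\spann{w',w''}$, but not in $\Sigma$, since $b_jx_1\neq 0$. Hence $w'=x_1w$ for some $w\in W$, and $\ker x_1=\Sigma$.

For $i\ge3$, subtract a multiple of $x_2$ from $x_i$ so that $x_iv\in\kk w''$. Then $x_i$ kills $\mm v=\mm M$, so $x_1x_i=0$. Let $\pi$ be the projection onto $W$ along $U$. It follows that
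\[
\xx(\lambda)=(x_1,\ x_2+\lambda x_1\pi,\ x_3,\dots,x_n)
\]
commutes for every $\lambda$. Since $x_2w''=0$, we have $x_1x_2w=x_2w'\in\ker x_1$; write $x_1x_2w=\alpha x_1^3v+\beta w''$. For $\lambda\ne-\beta$ put $v'=v-w/(\beta+\lambda)$ and $U'=\kk[x_1]v'$. Then $V=U'\oplus W$ and
\[
x_1(x_2+\lambda x_1\pi)v'=-\frac{\alpha}{\beta+\lambda}\,x_1^3v'\in U'.
\]
Moreover $x_1x_i=0$ for $i\geq 3$, and every matrix of $\xx(\lambda)$ kills $x_1^2W=\kk w''$. So~\eqref{eq:jordan} applies to $\xx(\lambda)$ and $U'\oplus W$ with $(p,q)=(1,2)$. Thus $\xx(\lambda)$ is cleavable for general $\lambda$, and therefore for $\lambda=0$. This is a contradiction.
\end{proof}

\subsection{Tuples with zero cube and nonzero square}

\begin{proposition}\label{prop:cubezero}
Let $d\le7$, $\mm^3M=0$ and $\mm^2M\ne0$. If $\xx$ is not cleavable, then $\xx$ or its transpose is conjugate to a tuple in $\cB^n$.
\end{proposition}

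\begin{proof}
By Lemma~\ref{lem:cleave}(3) we can write $V=\Sigma\oplus H\oplus T$, where $\mm M=\Sigma\oplus H$ and $\dim\Sigma,\dim T\ge2$. So $h=\dim H$ satisfies $1\le h\le3$, and
\[
\xx=\begin{bmatrix}0&A&*\\0&0&C\\0&0&0\end{bmatrix},\qquad AC=0 .
\]
By the choice of $\Sigma$ and $H$, we have $Au\ne0$ and $\psi C\ne0$ for all nonzero $u\in H$ and $\psi\in H^*$. Transposition exchanges the roles of $A$ and $C$.

Call a triple $(\ell,u,\psi)$, consisting of a linear form and nonzero $u\in H$, $\psi\in H^*$, a \emph{pivot} if all entries of $Au$ and $\psi C$ are multiples of $\ell$. \emph{No pivot exists.} Indeed, given one, the tuple still commutes when we put $\lambda\ell\,u\psi$ in the middle block. Let $\lambda\ne0$ and choose coordinates with $\ell=e_1$. If $\psi(u)\ne0$, the first matrix has two eigenvalues. If $\psi(u)=0$, the tuple is nilpotent and the cube of its first matrix has the corner $\lambda(A_1u)(\psi C_1)\ne0$, so Proposition~\ref{prop:cubenonzero} applies. In both cases $\xx$ is a limit of cleavable tuples.

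The entries of $A$ and of $C$ span the same space $L$ of linear forms. For if $C_i=0$ in some coordinates, then $A_iC_j=A_jC_i=0$ for all $j$, so $A_i=0$; the converse follows by transposition. As there is no pivot, $\dim L\ge2$. This excludes $h=1$, where $AC=0$ makes all entries proportional.

Define the rank of a row or column of linear forms as the dimension of the span of its entries. Some column $Cv$, $v\in T$, has rank at least two. Indeed, a linear space of matrices of rank at most one has a common image line or a common kernel hyperplane, and here this would give $h=1$ or $\dim L=1$. Likewise some row $\phi A$, $\phi\in\Sigma^*$, has rank at least two. Since $d\le7$, after a possible transposition we are in one of two cases.

\textbf{Case 1: $\dim T=2$ and some $Cv$ has rank $h$.}
Choose coordinates with $Cv=c:=(e_1,\dots,e_h)^T$. By Cartan's lemma the rows of $A$ are $c^TG_j$ for constant symmetric matrices $G_j$. Hence $L=\spann{e_1,\dots,e_h}$. Complete $v$ to a basis $v,w$ of $T$ and write $Cw=\gamma c$ with $\gamma$ constant. Subtracting a multiple of $v$ from $w$, we make $\gamma$ singular. The equation $ACw=0$ says that $G_j\gamma=\gamma^TG_j$. So each $G_j$ maps $\ker\gamma$ to $\ker\gamma^T$.

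Suppose that for some nonzero $u\in\ker\gamma$ all the vectors $G_ju$ lie on one line $\kk\psi^T\subset\ker\gamma^T$. Then $(\psi c,u,\psi)$ is a pivot. Such a $u$ exists if $\dim\ker\gamma=1$. It also exists if the $G_j$ span a space of dimension at most two, because a pencil of square matrices has a singular member. Therefore $\dim\Sigma=3$, $h=2$, $\gamma=0$, and $G_1,G_2,G_3$ are independent.

So $x_1^2v,x_1x_2v,x_2^2v$ form a basis of $\Sigma$. This identifies $\kk[x_1,x_2]v$ with $R$, and $V$ with $R\oplus\kk w$. The operators $x_1-y_1$, $x_2-y_2$, $x_3,\dots,x_n$ kill $\mm M$ and have images in $R_2$. All such operators belong to $\cB$.

\textbf{Case 2: $h=3$, $\dim\Sigma=\dim T=2$, and a general $Cv$ has rank two.}
If $\dim L=2$, take any nonzero $\ell\in L$. Modulo $\ell$, both $A$ and $C^T$ are a single form times a constant $2\times3$ matrix. These constant matrices have kernels, which gives a pivot. So $\dim L\ge3$.

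Choose a basis $v,w$ of $T$ such that the entries of $Cv$ and $Cw$ span planes $L_v$ and $L_w$. These planes are distinct, as their sum is $L$. Take $\psi\ne0$ with $\psi Cv=0$, and put $\ell=\psi Cw\ne0$. The product of the three entries of $C(v+\lambda w)$ vanishes identically, and its term linear in $\lambda$ shows that $\ell\in L_v$. Thus $L_v\cap L_w=\kk\ell$. The same argument applies with $v$ and $w$ exchanged. So in a suitable basis of $H$
\[
C=\begin{bmatrix}\ell&0\\0&\ell\\p&q\end{bmatrix},\qquad \ell,p,q\text{ linearly independent}.
\]
Each entry $a$ of the third column of $A$ satisfies $ap\equiv aq\equiv0$ modulo $\ell$, so $a\in\kk\ell$. We have again found a pivot, so this case does not occur.
\end{proof}

\subsection{Square-zero tuples}

\begin{proposition}\label{prop:squarezero}
Let $a\le b$ and $d=a+b$. All points of $\cZ^n_{a,b}$ are cleavable in the following cases:
\begin{enumerate}
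\item $a=1$;
\item $a=2$ or $a=b=3$, and $n<d$;
\item $(a,b)=(3,4)$ and $n\le4$.
\end{enumerate}
\end{proposition}

\begin{proof}
View the $A_i$ as maps $Q\to P$, where $\dim P=a$ and $\dim Q=b$.

(1) and (2). By Lemma~\ref{lem:cleave}(1) we may take $n=d-1$ and $A$ general; for $a=1$ such a tuple generates all of $\cA_{1,b}$. The $A_i$ span a general $\PP^{d-2}\subset\PP^{ab-1}$. Consider its intersection with the Segre variety of rank one matrices. For $a=1$ this is the whole $\PP^{d-2}$, and for $a=2$ it is a rational normal curve. For $a=b=3$ it consists of six points. They are in linearly general position, as is any general hyperplane section of an irreducible nondegenerate curve \cite[III, \S1]{ACGH}.

In each case the span of the $A_i$ contains $d$ rank one matrices $p_kq_k$ in linearly general position, with $p_k\in P$ and $q_k\in Q^*$. Rescale them so that $\sum p_kq_k=0$. As $A$ is general, the $p_k$ span $P$ and the $q_k$ span $Q^*$. So they define an exact sequence $0\to Q\xrightarrow{\iota}\kk^d\xrightarrow{\pi}P\to0$. Each $A_i$ is a combination of the $p_kq_k$, that is, $A_i=\pi X_i\iota$ with $X_i$ diagonal. Lemma~\ref{lem:corner} applies.

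(3) We may take $n=4$. Matrices of rank at most two have codimension two, so after a linear change $A_4$ kills a plane $Q'\subset Q$ and has image in a plane $P'=\ker\xi\subset P$. A general pencil of $3\times3$ matrices can be diagonalized, so a general $3\times3\times2$ tensor has rank three. Since cleavability is closed, we may therefore assume that $A_1,A_2,A_3$ restrict to general rank one maps on $Q'$.

For $i\le3$, let $p_i$ span $A_iQ'$, with $\xi(p_i)=1$. Put $q_i=\xi A_i$ and $A_i'=A_i-p_iq_i$, and also $A_4'=A_4$. All four $A'_i$ are maps $Q/Q'\to P'$. Choose nonzero $c_1,c_2,c_3$ with $\sum c_iq_i|_{Q'}=0$. Then $\sum c_ip_iq_i$ sends $Q'$ into $P'$, so it equals $\alpha+\beta$ for some $\alpha\colon Q\to P'$ and $\beta\colon Q/Q'\to P$. On $V=\kk^3\oplus P'\oplus Q/Q'$ define
\[
\iota(v)=\big((c_iq_i(v))_i,\ -\alpha v,\ \bar v\big),\qquad
\pi(s,p',\bar v)=\textstyle\sum s_ip_i+p'-\beta\bar v .
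\]
Here $\iota$ is injective, $\pi$ is surjective and $\pi\iota=0$, so $0\to Q\to V\to P\to0$ is exact. Let $X_i$ act on $P'\oplus Q/Q'$ by the square-zero matrix with corner $A'_i$. Let it act on $\kk^3$ by $c_i^{-1}$ times the $i$-th coordinate projection if $i\le3$, and by zero if $i=4$. The $X_i$ commute, $X_1$ has two eigenvalues, and $\pi X_i\iota=A_i$. Lemma~\ref{lem:corner} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Z$ be an elementary component with $2\le d\le7$. Its general point lies on no other component, so it is not cleavable, and it is nilpotent up to adding scalars. By Propositions~\ref{prop:cubenonzero} and~\ref{prop:cubezero}, it lies in one of the irreducible sets $\cZ^n_{a,b}$, $\cW^n$, $(\cW^n)^T$. Hence $Z$ is one of these sets. By Propositions~\ref{prop:W} and~\ref{prop:squarezero}, it appears in Table~\ref{tab:list} with $n$ in the stated range.

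Conversely, in that range each locus of the table is a component with a smooth point, by Propositions~\ref{prop:rigid}, \ref{prop:34} and~\ref{prop:W}. The loci are distinct, since the general value of $(\dim\Sigma,\dim M/\mm M)$ on nilpotent tuples is $(a,b)$ for $\cZ^n_{a,b}$, $(3,2)$ for $\cW^n$ and $(2,3)$ for its transpose.

All these components have size at least four, so a direct sum of size $d\le7$ involves at most one of them. The other summands are copies of the smooth scheme $C_n(\MM_1)=\mathbb A^n$. By Lemma~\ref{lem:concat}, every component of $\CM$ has a smooth point, and the number of components is one more than the number of components in Table~\ref{tab:list} of size at most $d$. This gives Table~\ref{tab:count} for $d\le 7$.

For the last column, the case $n\le2$ is \cite{MT}. For $n\ge3$ there is an elementary component of some size $d_0>1$. For $n\ge4$ take $\cZ^n_{2,2}$, and for $n=3$ use the reducibility of $C_3(\MM_{32})$ \cite{Gur}. Lemma~\ref{lem:concat} then gives more than $d/d_0$ components.
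\end{proof}

\subsection{The nonreduced component of $C_4(\MM_8)$}\label{ssec:nonreduced}
Let $E$ be the space of polynomials in $t$ of degree at most three, with its usual $\SL_2$-action. Let $Q\subset\End E$ be the image of $\mathfrak{gl}_2$. It has the basis
\[
\partial=\tfrac{d}{dt},\qquad I,\qquad \eta=t\partial,\qquad \nu=t^2\partial-3t,
\]
whose elements have degrees $-1,0,0,1$. Put $V=E\oplus Q$, and regard a quadruple of operators as a linear map $E\to\End V$, $f\mapsto X_f$. We study quadruples whose corner $Q\to E$ is $A_f(q)=q(f)$.

\begin{lemma}\label{lem:delta}
For a linear map $k\colon E\to Q$ put $\delta k(f,g)=k(f)g-k(g)f$. Then $\delta$ is injective, and $\delta k(t^3,t^2)$ vanishes at $t=0$.
\end{lemma}

\begin{proof}
The kernel of $\delta$ is an $\SL_2$-module with odd weights, so it suffices to show that its part of weight one is zero. There $k(t^i)$ has degree $i-2$, that is, $k(1)=0$, $k(t)=\alpha\partial$, $k(t^2)=\beta I+\gamma\eta$ and $k(t^3)=\varepsilon\nu$. Evaluating $\delta k=0$ on $(t^2,1)$, $(t^3,1)$, $(t,t^3)$, $(t^2,t)$ gives in turn $\beta=0$, $\varepsilon=0$, $\alpha=0$, $\gamma=0$. The second claim holds because $Q$ sends $t^2$ and $t^3$ to multiples of $t$.
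\end{proof}

\begin{proposition}\label{prop:fibre}
The commuting quadruples with corner $A$ form a set of dimension $20$.
\end{proposition}

\begin{proof}
For $g\in E$ and $q\in Q$, write the components in $E\oplus Q$ as
\[
X_f(g)=f*g+D(f,g),\qquad X_f(q)=q(f)+C_fq .
\]
Conjugation by $\left[\begin{smallmatrix}1&0\\\theta&1\end{smallmatrix}\right]$, where $\theta\in\Hom(E,Q)$, keeps the corner and adds $\theta(f)$ to $C_fI$. So there is a unique $\theta$ that makes $C_fI=0$ for all $f$. We impose this normalization, which accounts for $16$ dimensions. Applying $X_fX_g=X_gX_f$ to $I$ shows that $*$ and $D$ are symmetric. Applying it to $q\in Q$ and $p\in E$ gives, among other equations,
\begin{align}
(C_fq)g-(C_gq)f&=f*q(g)-g*q(f),\label{eq:E1}\\
D(f,p)g-D(g,p)f&=f*(g*p)-g*(f*p),\label{eq:E2}\\
D(f,q(g))+C_fC_gq&=D(g,q(f))+C_gC_fq.\label{eq:E3}
\end{align}
By Lemma~\ref{lem:delta}, the first two determine $C$ and $D$ as polynomial functions of $*$. So the normalized quadruples correspond to a closed $\SL_2$-stable set $Y\subset\Hom(\Sym^2E,E)$ of products. The scaling in the proof of Lemma~\ref{lem:corner} shows that $Y$ is a cone. Adding the scalar $\ell(f)$ to $X_f$, for $\ell\in E^*$, and normalizing again adds $\ell(f)g+\ell(g)f$ to $f*g$. These products form a four-dimensional submodule $Y_0\subset Y$ with $Y+Y_0=Y$. It remains to prove that $Y=Y_0$.

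Suppose not. Then $Y$ meets an invariant complement of $Y_0$ in a nonzero closed invariant cone. By the Borel fixed point theorem, this cone contains a highest weight vector $*$. This means that $\partial$ is a derivation of $*$, and that $*$ lowers degree by a fixed $m$:
\[
t^i*t^j=c_{ij}t^{i+j-m},\qquad (i+j-m)c_{ij}=ic_{i-1,j}+jc_{i,j-1}.
\]
Here $c_{ij}=0$ unless $0\le i+j-m\le3$. The $c_{ij}$ with $i+j=m$ determine the rest, so they are not all zero. The weight of $*$ is $2m-3\ge0$, hence $2\le m\le6$. By Lemma~\ref{lem:delta}, for all $q\in Q$ and $p\in E$ the polynomials
\begin{equation}\label{eq:vanish}
t^3*q(t^2)-t^2*q(t^3)\qquad\text{and}\qquad t^3*(t^2*p)-t^2*(t^3*p)
\end{equation}
vanish at $t=0$. We exclude each value of $m$, rescaling $*$ as convenient.

If $m=6$, then $q=\nu$ in~\eqref{eq:vanish} gives $c_{33}=0$. If $m=5$, then $q=\eta$ gives $c_{32}=0$.

If $m=4$, then $q=\partial$ gives $2c_{31}=3c_{22}$. So $(c_{31},c_{22},c_{32},c_{33})=(3,2,12,36)$. But $p=t^3$ requires $c_{32}c_{31}=c_{33}c_{22}$, that is, $36=72$.

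If $m=3$, subtract an element of $Y_0$, with $\ell$ a multiple of the coefficient of $t^3$, to make $c_{30}=0$. The result is still a highest weight vector in $Y\setminus Y_0$, so $(c_{21},c_{31})=(1,3)$. But $p=t$ requires $c_{21}c_{30}=c_{31}c_{21}$, that is, $0=3$.

If $m=2$, then $c_{33}=0$, which forces $0=c_{32}=4c_{20}+6c_{11}$. So
\[
(c_{20},c_{11},c_{30},c_{21},c_{31})=(3,-2,9,-1,3).
\]
By uniqueness $C$ and $D$ are homogeneous: $C_{t^i}$ has degree $i-2$ and $D(t^i,t^j)$ has degree $i+j-4$. In particular $C_1\partial$, $C_t\partial$, $C_1\eta$, $D(t,1)$ and $D(t,t)$ vanish. Equation~\eqref{eq:E1} with $f=t^3$ and $g=1,t$ gives
\begin{align*}
(C_{t^3}\partial)1&=-9, & (C_{t^3}\partial)t&=12t, &&\text{so } C_{t^3}\partial=21\eta-9I;\\
(C_{t^3}\eta)1&=-27t, & (C_{t^3}\eta)t-(C_t\eta)t^3&=-6t^2, &&\text{so } C_{t^3}\eta=9\nu,\ \ C_t\eta=-4\partial .
\end{align*}
Equation~\eqref{eq:E2} with $(f,g,p)=(t^3,t,1)$ and $(t^2,t,t)$ gives $D(t^3,1)=18\partial$ and $D(t^2,t)=-8\partial$. Now~\eqref{eq:E3} with $(f,g,q)=(t,t^3,\partial)$ reads $-24\partial-84\partial=18\partial$, which is false.
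\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Taking corners defines a morphism $C_4(\MM_8)\to\mathbb A^{64}$. By Proposition~\ref{prop:fibre}, its fibre through $\xx_A$ has dimension $20$. So every component through $\xx_A$ has dimension at most $84$. By~\eqref{eq:dimZ} we have $\dim\cZ^4_{4,4}=84$, so this locus is a component.

For an arbitrary corner, the last equation in~\eqref{eq:sqtangent} imposes $96$ linear conditions on $128$ unknowns. Hence the tangent space has dimension at least $64+32>84$ along $\cZ^4_{4,4}$, and this component has no smooth point.

For $d>8$, add $d-8$ copies of $C_4(\MM_1)$ and apply Lemma~\ref{lem:concat}. A general module on the resulting component has four generators, so \S\ref{ssec:concat} gives the claim for Quot schemes. The assertions for $d\le7$ follow from Theorem~\ref{thm:A} and \S\ref{ssec:concat}.
\end{proof}

\begin{remark}\label{rem:gap}
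The arXiv version of \cite{JS} extends the nonreducedness in Theorem~\ref{thm:B} to all $n\ge4$, on the ground that $\cZ^n_{4,4}$ stays nonreduced. However, Proposition~\ref{prop:rigid} gives a smooth point of $\cZ^n_{4,4}$ for every $n\ge8$. We do not know whether $C_n(\MM_8)$ has some other generically nonreduced component for these $n$. Theorem~\ref{thm:A} is not affected.
\end{remark}

\end{document}
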